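\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}

\def\Gb{{\mathbf G}} \def\Lb{{\mathbf L}} \def\Tb{{\mathbf T}}
\def\Ub{{\mathbf U}} \def\Cb{{\mathbf C}}
\def\OC{{\mathcal O}} \def\HC{{\mathcal H}} \def\EC{{\mathcal E}}
\def\finl{~$\scriptstyle\square$}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Norm}{N}

\begin{document}

\title[Curtis and Curtis-Shoji homomorphisms]{On the integrality of the Curtis and Curtis-Shoji homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonnaf\'e and Kessar on endomorphism
algebras of modular Gelfand-Graev representations, by lifting each
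endomorphism to an explicit central element of the group algebra.
\end{abstract}

\maketitle

Let $\Gb$ be a connected reductive group over $\overline{\mathbb F}_p$, with
Weyl group $W$, and let $F$ be an isogeny of $\Gb$ having a power which is a
Frobenius endomorphism. Let $\OC$ be the ring of integers of a sufficiently
large algebraic extension $K$ of $\mathbb Q_\ell$, where $\ell\neq p$. We write
$\HC^\Gb$ for the endomorphism algebra of a Gelfand-Graev $\OC\Gb^F$-module and
$b^\Gb$ for the sum of the unipotent block idempotents of $\OC\Gb^F$. A
subscript $(d)$, with $d\geqslant 1$, means that $F$ has been replaced by $F^d$.

Over $K$, these algebras are related by two kinds of homomorphisms. For an
$F$-stable Levi complement $\Lb$ of an arbitrary parabolic subgroup, there is
a map $\Cur_\Lb^\Gb:K\HC^\Gb\to K\HC^\Lb$, due to Curtis \cite{Cu} for tori
and to Bonnaf\'e and Kessar \cite{BK} in general. There is also the norm map
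$\Delta^\Gb:K\HC^\Gb_{(d)}\to K\HC^\Gb_{(1)}$ of Curtis and Shoji \cite{CS}.
Our purpose is to give a simple proof of the main theorem of \cite{BK}.

\bigskip

\noindent{\bf Theorem (Bonnaf\'e-Kessar).}
{\it Suppose that $|W|$ is prime to $\ell$. Then:
\begin{itemize}
\item[(a)] $\Cur_\Lb^\Gb(\HC^\Gb)\subset\HC^\Lb$.
\item[(b)] $\Delta^\Gb(\HC^\Gb_{(d)})\subset\HC^\Gb_{(1)}$.
\item[(c)] If $[\Gb^{F^d}:\Gb^F]$ is also prime to $\ell$, then $\Delta^\Gb$
maps $b^\Gb_{(d)}\HC^\Gb_{(d)}$ isomorphically onto $b^\Gb_{(1)}\HC^\Gb_{(1)}$.
\end{itemize}}

\bigskip

Parts (a) and (b) form Corollary \ref{ab}, and part (c) is Theorem \ref{c}.

The original proof has two stages. The first characterizes $\HC^\Gb$ inside
$K\HC^\Gb$ by means of maximal tori \cite[Theorem 3.7]{BK}: one expresses the
Curtis maps by cohomological traces, computes the symmetrizing form of
$\HC^\Gb$ in terms of them, and concludes by self-duality. This gives (a) and
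(b). The second determines the structure of $b^\Gb\HC^\Gb$ by an induction over
Levi subgroups \cite[Theorem 3.13]{BK}, and (c) is deduced from this by studying
the norm map of a suitable torus.

Since then, for $F$ a Frobenius endomorphism, $\HC^\Gb$ has been identified with
the $\OC$-span of the $p$-Brauer characters of the dual group, by Li \cite{Li}
when $\ell\nmid|W|$ and by Li and Shotton \cite{LS} for all good $\ell$. This
implies (a) and (b), for more primes than are treated here. These proofs keep
the symmetrizing form of \cite{BK} and add representation theory in defining
characteristic and, in \cite{LS}, Lusztig's theory of almost characters. Eteve
\cite{Et} has a proof by categorical traces for groups with connected centre.
We know of no earlier proof of (c) other than the original one.

We shorten both stages. For the first, every $h\in K\HC^\Gb$ is induced by an
obvious central element $z_h$ of $K\Gb^F$. The decomposition of the regular
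character gives the coefficients of $z_h$, and one reads off when they lie in
$\OC$. No symmetrizing form is needed. The second stage is dropped: the
criterion obtained in the first can be tested on those $\ell$-subgroups of the
dual group which lie in a torus, and (c) then comes down to the theorems of
Sylow and Lang. No result of \cite{BK} is used. The structure theorem for
$b^\Gb\HC^\Gb$ becomes a by-product, proved without induction
(Corollary \ref{sylow}).

Section 1 lists the textbook facts on which we rely and recalls the two
homomorphisms. Section 2 proves the criterion, with (a) and (b). Section 3
treats the unipotent blocks.

\bigskip

\noindent{\sc Notation - } Characters of a finite group take their values in $K$
and are extended linearly to the group algebra. The central idempotent attached
to an irreducible character $\chi$ is written $e_\chi$.

An {\it $\OC$-character} of a finite abelian group $A$ is an $\OC$-linear
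combination of elements of $\Irr A$. Products, restrictions and inductions of
$\OC$-characters are $\OC$-characters. The mean value
$|A|^{-1}\sum_{a\in A}f(a)$ of an $\OC$-character $f$ lies in $\OC$, being the
coefficient of the trivial character.

\section{Background}

\subsection{Deligne-Lusztig characters}
Let $(\Gb^*,F^*)$ be dual to $(\Gb,F)$, so that $|\Gb^{*F^*}|=|\Gb^F|$. Every
$F$-stable maximal torus $\Tb$ of $\Gb$ is dual to an $F^*$-stable maximal torus
$\Tb^*$ of $\Gb^*$, and conversely. For such a pair there is an isomorphism
$\Tb^{*F^*}\to\Irr\Tb^F$, $s\mapsto\hat s$. The two tori remain dual for $F^d$,
and
\begin{equation}\label{norm}
\hat s_{(d)}=\hat s\circ\Norm\qquad(s\in\Tb^{*F^*}),
\end{equation}
where $\Norm:\Tb^{F^d}\to\Tb^F$ sends $t$ to $tF(t)\cdots F^{d-1}(t)$
\cite[5.21]{DL}.

We put $R_{\Tb,s}=\pm R_\Tb^\Gb(\hat s)$, choosing the sign which makes the degree
positive. The sign is independent of $s$, and the degree is
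$|\Gb^F|_{p'}/|\Tb^F|$ \cite[Proposition 12.9]{DM}. For $s\in\Gb^{*F^*}$
semisimple, the rational series $\EC(s)$ consists of the irreducible
constituents of all the $R_{\Tb,t}$ with $t$ conjugate to $s$ in $\Gb^{*F^*}$.
As $(s)$ runs over the semisimple classes of $\Gb^{*F^*}$, these series
partition $\Irr\Gb^F$ \cite[Chapter 14]{DM}.

We need three more classical facts (for isogenies which are not Frobenius
endomorphisms, see \cite[\S11]{DL} and \cite[Chapter 2]{GM}). The first is the
character formula \cite[Theorem 4.2]{DL}. If $g\in\Gb^F$ has semisimple part
$\sigma$ and unipotent part $u$, and $\Cb=C_\Gb^\circ(\sigma)$, then
\begin{equation}\label{char}
R_\Tb^\Gb(\hat s)(g)=\frac{1}{|\Cb^F|}
\sum_{\substack{x\in\Gb^F\\ x^{-1}\sigma x\in\Tb}}
Q^\Cb_{x\Tb x^{-1}}(u)\,\hat s(x^{-1}\sigma x).
\end{equation}
The Green function $Q^\Cb_{\Tb'}$ has values in $\mathbb Z$ and depends only on
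the $\Cb^F$-conjugacy class of $\Tb'$.

The second is the decomposition of the regular character
\cite[Corollary 12.14]{DM}. If $\Tb_w$ is an $F$-stable maximal torus of type
$w\in W$, then
\begin{equation}\label{reg}
\reg=\frac{1}{|W|}\sum_{w\in W}\frac{|\Gb^F|_{p'}}{|\Tb_w^F|}
\sum_{s\in\Tb_w^{*F^*}}R_{\Tb_w,s}.
\end{equation}

The third is that the Steinberg character $\St$ has multiplicity $1$ in every
$R_{\Tb,1}$, and restricts to the regular character of a Sylow $p$-subgroup
\cite[Chapters 9 and 12]{DM}.

\subsection{Gelfand-Graev representations}
Let $\Ub$ be the unipotent radical of an $F$-stable Borel subgroup and $\psi$ a
regular linear character of the Sylow $p$-subgroup $\Ub^F$. The Gelfand-Graev
module is $\OC\Gb^Fe_\psi$. Its character is
$$\Ind_{\Ub^F}^{\Gb^F}\psi=\sum_{(s)}\chi_s,\qquad\chi_s\in\EC(s),$$
with exactly one irreducible constituent in each rational series
(\cite[Theorem 14.49]{DM}; for general $F$, see \cite[p.~80]{Bo}).

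By Frobenius reciprocity, $e_\psi$ acts with rank one in the representations
affording the $\chi_s$, and by zero in the other irreducible representations.
So the orthogonal idempotents $e_{\chi_s}e_\psi$ form a basis of
$e_\psi K\Gb^Fe_\psi$. In particular this algebra is commutative, and we may
write $\HC^\Gb=e_\psi\OC\Gb^Fe_\psi$. Through the expansion
$$h=\sum_{(s)}h(s)\,e_{\chi_s}e_\psi,$$
{\it we regard $K\HC^\Gb$ as the algebra of $K$-valued class functions on the set
of semisimple elements of $\Gb^{*F^*}$}, as is done in \cite{Li,LS}. For a torus,
$K\HC^\Tb=K\Tb^F$ and $h(s)=\hat s(h)$.

\subsection{The Curtis and Curtis-Shoji homomorphisms}\label{maps}
In this language, both maps are restrictions of functions. Let
$\Lb^*\subset\Gb^*$ be an $F^*$-stable Levi subgroup dual to $\Lb$. By
definition \cite[\S2]{BK}, $\Cur_\Lb^\Gb$ sends the idempotent indexed by $(s)$ to
the sum of the idempotents indexed by the classes of $\Lb^{*F^*}$ contained in
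$(s)$. Thus it is restriction from $\Gb^{*F^*}$ to $\Lb^{*F^*}$.

The map $\Delta^\Gb$ is defined \cite[Theorem 1]{CS} by requiring that
$$\Cur_{\Tb,(1)}^\Gb\circ\Delta^\Gb=\Norm\circ\Cur_{\Tb,(d)}^\Gb$$
for every $F$-stable maximal torus $\Tb$. On composing with the characters
$\hat s$ and using \eqref{norm}, this becomes $\Delta^\Gb(h)(s)=h(s)$ for all
$s\in\Tb^{*F^*}$. Every semisimple element of $\Gb^{*F^*}$ lies in some
$\Tb^{*F^*}$, so $\Delta^\Gb$ is restriction from $\Gb^{*F^{*d}}$ to $\Gb^{*F^*}$.

\section{Lifting endomorphisms to the centre}

\subsection{Two properties of ${\boldsymbol{R_{\Tb,s}}}$}
We view the values of Deligne-Lusztig characters as functions of the
parameter $s$.

\begin{lem}\label{two}
Let $\Tb$ be an $F$-stable maximal torus of $\Gb$, with dual $\Tb^*$.
\begin{itemize}
\item[(a)] For $g\in\Gb^F$, the function $s\mapsto R_{\Tb,s}(g)$ is an
$\OC$-character of $\Tb^{*F^*}$.
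\item[(b)] $R_{\Tb,s}(e_\psi)=1$ for all $s\in\Tb^{*F^*}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The summand in \eqref{char} depends only on the coset $\Cb^Fx$. Summing over
cosets removes the denominator and leaves a $\mathbb Z$-linear combination of
the linear characters $s\mapsto\hat s(x^{-1}\sigma x)$.

(b) By \eqref{char}, the values of $R_{\Tb,s}$ on $\Ub^F$ do not depend on $s$,
so we may take $s=1$. As $\St\in\EC(1)$ and $\St(e_\psi)=1$, we have
$\St=\chi_1$. This character occurs once in $R_{\Tb,1}$, and the other members
of $\EC(1)$ vanish at $e_\psi$.
\end{proof}

\subsection{A morphism ${\boldsymbol{K\HC^\Gb\to Z(K\Gb^F)}}$}
For $h\in K\HC^\Gb$, put
$$z_h=\sum_{(s)}h(s)\sum_{\chi\in\EC(s)}e_\chi .$$
Then $h=z_he_\psi$. Since $z_h$ acts by the scalar $h(s)$ on every constituent of
$R_{\Tb,s}$, we have
\begin{equation}\label{scalar}
R_{\Tb,s}(z_hx)=h(s)\,R_{\Tb,s}(x)\qquad(x\in K\Gb^F).
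\end{equation}
The next theorem is obtained by taking $x=e_\psi$, and then $x\in\Gb^F$.

\begin{theo}\label{criterion}
Suppose that $|W|$ is prime to $\ell$. For $h\in K\HC^\Gb$, the following are
equivalent:
\begin{itemize}
\item[(1)] $h\in\HC^\Gb$.
\item[(2)] For every $F^*$-stable maximal torus $\Tb^*$ of $\Gb^*$, the function
$h$ restricts to an $\OC$-character of $\Tb^{*F^*}$.
\item[(3)] $z_h\in\OC\Gb^F$.
\end{itemize}
\end{theo}

\begin{proof}
(1) $\Rightarrow$ (2). Write $h=\sum_{g\in\Gb^F}a_gg$ with $a_g\in\OC$. By
\eqref{scalar} and Lemma \ref{two} (b),
$$h(s)=R_{\Tb,s}(z_he_\psi)=\sum_{g\in\Gb^F}a_g\,R_{\Tb,s}(g)
\qquad(s\in\Tb^{*F^*}).$$
This is an $\OC$-character by Lemma \ref{two} (a).

(2) $\Rightarrow$ (3). By \eqref{reg} and \eqref{scalar}, the coefficient of
$g^{-1}$ in $z_h$ is
\begin{equation}\label{coef}
\frac{\reg(z_hg)}{|\Gb^F|}=\frac{1}{|W|\,|\Gb^F|_p}\sum_{w\in W}
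\Bigl(\frac{1}{|\Tb_w^{*F^*}|}\sum_{s\in\Tb_w^{*F^*}}h(s)\,R_{\Tb_w,s}(g)\Bigr).
\end{equation}
By (2) and Lemma \ref{two} (a), each bracket is the mean value of a product of
two $\OC$-characters, so it lies in $\OC$. The integer $|W|\,|\Gb^F|_p$ is a unit
of $\OC$.

(3) $\Rightarrow$ (1). We have $h=z_he_\psi=e_\psi z_he_\psi$.
\end{proof}

\begin{coro}\label{ab}
If $|W|$ is prime to $\ell$, then $\Cur_\Lb^\Gb(\HC^\Gb)\subset\HC^\Lb$ and
$\Delta^\Gb(\HC^\Gb_{(d)})\subset\HC^\Gb_{(1)}$.
\end{coro}

\begin{proof}
Theorem \ref{criterion} applies to $(\Gb,F)$, to $(\Gb,F^d)$, and to $(\Lb,F)$,
whose Weyl group embeds in $W$. By \S\ref{maps}, it is enough to see that (2) is
preserved by restriction. An $F^*$-stable maximal torus of $\Lb^*$ is one of
$\Gb^*$, which settles the first inclusion. An $F^*$-stable maximal torus $\Tb^*$
of $\Gb^*$ is $F^{*d}$-stable, with $\Tb^{*F^*}\subset\Tb^{*F^{*d}}$, which
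settles the second.
\end{proof}

\noindent{\sc Comments - } The statement (1) $\Leftrightarrow$ (2), and the idea
of deducing Corollary \ref{ab} from it, belong to Bonnaf\'e and Kessar
\cite[Theorem 3.7, Corollary 3.12, Theorem 4.4]{BK}. Lemma \ref{two} is
well known, and (1) $\Rightarrow$ (2) is in substance Curtis's computation
\cite[Theorem 4.2]{Cu}. What differs here is the return to (1) through (3).
Formula \eqref{coef} has precedents too. Over a field, Laumon and Letellier
\cite{LL} write central elements which act by a scalar on each Lusztig series as
averages over $W$ of functions induced from tori. The right-hand side of
\eqref{coef} also occurs, up to the factor $|\Gb^F|_p$, in \cite{LS}, where it
extends the symmetrizing pairing and enters a self-duality argument. Finally,
Eteve \cite{Et} constructs a related integral map to the centre by categorical
methods.\finl

\section{Unipotent blocks}

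The idempotent $b^\Gb\in\OC\Gb^F$ is the sum of the $e_\chi$ with
$\chi\in\EC(s)$ and $s$ an $\ell$-element (\cite{BM}, \cite[Theorem 9.12]{CE}).
So $b^\Gb K\HC^\Gb$ consists of the functions supported on $\ell$-elements, and
$b^\Gb\HC^\Gb=\HC^\Gb\cap b^\Gb K\HC^\Gb$.

\subsection{Toral ${\boldsymbol{\ell}}$-subgroups}
Call a subgroup of $\Gb^*$ {\it toral} if it is contained in a torus. This notion
makes no reference to $F^*$, which is what allows us to compare $F$ with $F^d$.

\begin{lem}\label{toral}
Suppose that $|W|$ is prime to $\ell$. An element $h$ of $b^\Gb K\HC^\Gb$ lies in
$\HC^\Gb$ if and only if it restricts to an $\OC$-character of every toral
$\ell$-subgroup of $\Gb^{*F^*}$.
\end{lem}

\begin{proof}
Let $h\in\HC^\Gb$ and let $P\subset\Gb^{*F^*}$ lie in a maximal torus $\Tb_0^*$ of
$\Gb^*$. The group $C_{\Gb^*}^\circ(P)$ is connected and $F^*$-stable, so it has
an $F^*$-stable maximal torus $\Tb^*$. It also contains $\Tb_0^*$, so $\Tb^*$ is
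conjugate to $\Tb_0^*$ by an element centralizing $P$. Hence
$P\subset\Tb^{*F^*}$, and $h|_P$ is an $\OC$-character by
Theorem \ref{criterion}.

Conversely, let $\Tb^*$ be any $F^*$-stable maximal torus and $P$ the Sylow
$\ell$-subgroup of $A=\Tb^{*F^*}$. Since $h|_A$ vanishes outside $P$,
$$h|_A=[A:P]^{-1}\Ind_P^A(h|_P).$$
This is an $\OC$-character if $h|_P$ is one, and Theorem \ref{criterion} applies.
\end{proof}

\begin{theo}\label{c}
If $|W|$ and $[\Gb^{F^d}:\Gb^F]$ are prime to $\ell$, then $\Delta^\Gb$ maps
$b^\Gb_{(d)}\HC^\Gb_{(d)}$ isomorphically onto $b^\Gb_{(1)}\HC^\Gb_{(1)}$.
\end{theo}

\begin{proof}
The index of $\Gb^{*F^*}$ in $\Gb^{*F^{*d}}$ is prime to $\ell$. By Sylow's
theorem,
\begin{equation}\label{conj}
\text{\it every $\ell$-subgroup of $\Gb^{*F^{*d}}$ has a
$\Gb^{*F^{*d}}$-conjugate inside $\Gb^{*F^*}$.}
\end{equation}
We first work over $K$, arguing as in \cite[\S4]{BK}. If $s\in\Gb^*$ is an
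$\ell$-element, then $C_{\Gb^*}(s)/C_{\Gb^*}^\circ(s)$ is an $\ell$-group
\cite[Lemme 2.1]{BM} and a subquotient of $W$ \cite[Proposition 2.3]{DM}, so it
is trivial. By Lang's theorem, two $\ell$-elements of $\Gb^{*F^*}$ which are
conjugate in $\Gb^*$ are therefore conjugate in $\Gb^{*F^*}$. Together with
\eqref{conj}, this shows that the inclusion $\Gb^{*F^*}\subset\Gb^{*F^{*d}}$ is
bijective on classes of $\ell$-elements. So the restriction map $\Delta^\Gb$ is an
isomorphism $b^\Gb_{(d)}K\HC^\Gb_{(d)}\to b^\Gb_{(1)}K\HC^\Gb_{(1)}$.

Now let $h\in b^\Gb_{(d)}K\HC^\Gb_{(d)}$. It is a class function, and conjugates
of toral subgroups are toral. By \eqref{conj}, $h$ is an $\OC$-character on all
toral $\ell$-subgroups of $\Gb^{*F^{*d}}$ if and only if it is one on all those
of $\Gb^{*F^*}$. By Lemma \ref{toral}, this says that $h\in\HC^\Gb_{(d)}$ if and
only if $\Delta^\Gb(h)\in\HC^\Gb_{(1)}$.
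\end{proof}

The theorem stated in the introduction is now proved.

\subsection{A complement on ${\boldsymbol{b^\Gb\HC^\Gb}}$}
Although we had no need of it, the description of $b^\Gb\HC^\Gb$ in
\cite[Theorem 3.13]{BK} also follows from Lemma \ref{toral}, which takes the place
of the induction. The choice of torus and the fusion argument below are those of
\cite{BK}.

\begin{coro}[Bonnaf\'e-Kessar]\label{sylow}
Let $S$ be a Sylow $\ell$-subgroup of $\Gb^F$. If $|W|$ is prime to $\ell$, the
$\OC$-algebras $b^\Gb\HC^\Gb$ and $(\OC S)^{N_{\Gb^F}(S)}$ are isomorphic.
\end{coro}

\begin{proof}
Evaluating \eqref{reg} at $1$ gives
$|W|\,|\Gb^F|_p=\sum_w|\Gb^F|_{p'}/|\Tb_w^F|$, so some $\Tb_w^F$ has index prime
to $\ell$. Thus $S$ lies in a maximal torus of $\Gb$, hence in every maximal torus
of $C_\Gb^\circ(S)$. Let $\Tb$ be a maximally split one. Such tori are conjugate
under $C_\Gb^\circ(S)^F$, so by the Frattini argument $N_{\Gb^F}(S)$ and
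$N_{\Gb^F}(\Tb)$ induce the same group $E$ of automorphisms of $S$.

Let $S^*$ be the Sylow $\ell$-subgroup of $\Tb^{*F^*}$. It is a Sylow
$\ell$-subgroup of $\Gb^{*F^*}$; let $E^*$ be the group of automorphisms induced
on it by $N_{\Gb^{*F^*}}(S^*)$. Duality identifies $S^*$ with $\Irr S$, and the
action of $N_{\Gb^{*F^*}}(\Tb^*)$ with the transpose of that of $N_{\Gb^F}(\Tb)$.
So $E^*$ contains the transpose of $E$, and $|E|\leqslant|E^*|$. Exchanging $\Gb$
and $\Gb^*$ gives the reverse inequality, so $E^*$ is the transpose of $E$.

As $S^*$ is abelian, Burnside's fusion lemma shows that restriction identifies
$b^\Gb K\HC^\Gb$ with the $E^*$-invariant functions on $S^*$. By Lemma \ref{toral}
and Sylow's theorem, $b^\Gb\HC^\Gb$ corresponds to the $E^*$-invariant
$\OC$-characters of $S^*$, that is, to $(\OC S)^E$.
\end{proof}

\end{document}
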